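\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}

\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\p}{\mathfrak p}
\newcommand{\hO}{\widehat{\mathcal O}_{\mathfrak p}}
\newcommand{\hK}{\widehat K_{\mathfrak p}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Aff}{\mathbf A}
\newcommand{\Pro}{\mathbf P}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\fppf}{\mathrm{fppf}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Chow's moving lemma, two purity theorems and the reduction of the
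Grothendieck--Serre conjecture to simply connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cO$ be the semi-local ring of finitely many closed points on a smooth
variety over an arbitrary field. Panin proved two purity theorems for reductive
$\cO$-group schemes and used them to reduce the Grothendieck--Serre conjecture
over $\cO$ to simply connected groups. We give short proofs of these three
results. No fibration into curves is needed. Instead we move one algebraic cycle
on a scheme of parabolic subgroups and apply the norm principle of Gille and
Merkurjev. The required cases of the moving lemma and of the norm principle are
proved in the text.
\end{abstract}

\section{Main results}\label{sec:main}

Reductive group schemes are understood in the sense of
\cite[XIX, 2.7]{SGA3}: they are smooth and affine, with connected reductive
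geometric fibres. We fix an arbitrary field $k$, a $k$-smooth irreducible affine
$k$-variety $X$ and closed points $x_1,\dots,x_l$ of $X$. We write $\cO$ for the
semi-local ring of these points and put $K=k(X)$. The letter $\p$ denotes a height
one prime of $\cO$, and $\hO$, $\hK$ are the completions of $\cO_\p$, $K$ at $\p$.

The conjecture of Grothendieck and Serre says that a generically trivial principal
bundle under a reductive group scheme over a regular semi-local domain is trivial.
Its proof for rings containing a field \cite{FP}, \cite{Pa3} includes a reduction
to simply connected groups, which is due to Panin \cite{Pa1}, \cite{Pa2}.
Our aim is to give a simple proof of the three theorems of \cite{Pa2} which make up
that reduction.

\begin{thm}\label{thm:A}
Let $\mu\colon G\to C$ be a morphism from a reductive $\cO$-group scheme to an
$\cO$-torus. Then the sequence
\[
C(\cO)/\mu(G(\cO))\to C(K)/\mu(G(K))\to
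\bigoplus_{\p}C(K)/[C(\cO_\p)\cdot\mu(G(K))]
\]
is exact.
\end{thm}

For the second theorem let $G$ be a semi-simple $\cO$-group scheme and let
$Z\subset G$ be a central subgroup scheme of multiplicative type. For an
$\cO$-algebra $R$ let $\delta_R\colon (G/Z)(R)\to H^1_{\fppf}(R,Z)$ be the
boundary homomorphism, and put $\cF(R)=H^1_{\fppf}(R,Z)/\im\delta_R$.

\begin{thm}\label{thm:B}
The sequence
\[
\cF(\cO)\to\cF(K)\to\bigoplus_\p\cF(K)/\im[\cF(\cO_\p)\to\cF(K)]
\]
is exact.
\end{thm}

\begin{thm}\label{thm:C}
Let $G$ be a reductive $\cO$-group scheme and let $H$ be the simply connected
cover of its derived group. Every principal $G$-bundle over $\cO$ which is trivial
over $K$ is induced from a principal $H$-bundle over $\cO$ which is trivial over
$K$. In particular, if $H^1_{\et}(\cO,H)\to H^1_{\et}(K,H)$ has trivial kernel,
then so does $H^1_{\et}(\cO,G)\to H^1_{\et}(K,G)$.
\end{thm}

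\begin{rem}
These statements contain Theorems 1.1, 1.2 (see also 9.1) and 1.3 of \cite{Pa2}.
There $\mu$ is required to be smooth with reductive kernel. We need neither
condition.
\end{rem}

We deduce all three theorems from the following approximation statement.

\begin{thm}\label{thm:D}
Let $\mu\colon G\to C$ be as in Theorem \ref{thm:A}. Let elements
$\gamma_\p\in G(\hK)$ be given, with $\gamma_\p=1$ for all but finitely many $\p$.
Then there is $g\in G(K)$ such that
\[
\mu(g)\in\mu(\gamma_\p)\cdot C(\hO)\qquad\text{for every }\p .
\]
\end{thm}

For tori these results go back to Colliot-Th\'el\`ene and Sansuc \cite{CTS}.
The proofs in \cite{Pa1}, \cite{Pa2} and in the later paper \cite{Pa4} develop the
geometric method of \cite{CTO}. They construct a relative curve over $\cO$ with a
carefully chosen finite map to $\Aff^1_\cO$, and they identify two pull-backs of
$\mu$ to that curve. Over a finite field this calls for Poonen's Bertini theorems.
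The most direct earlier proof of Theorem \ref{thm:C} known to us is that of
\v{C}esnavi\v{c}ius and Fedorov \cite[\S5]{CF}, whose formulation we have adopted;
see also \cite[Appendix A]{Li}. It uses a presentation lemma, re-embedding of
relative curves and excision to put the given bundle into a family over
$\Pro^1_\cO$, and then studies gerbes over $\Pro^1_\cO$. That proof also covers
unramified rings of mixed characteristic, which we do not treat. Fedorov's proof
of the conjecture \cite{Fe} avoids the reduction, but also rests on relative curves.

Our argument has none of these constructions. Suppose for illustration that
$C=\Gm$, and let $\p=(\pi)$. Up to a unit, $\mu(\gamma_\p)$ equals
$\mu(\lambda(\pi))$ for a cocharacter $\lambda$ of $G$ over $\hO$. Suppose also
that the conjugacy class of $\lambda$ is defined over $X$, and let $Y\to X$ be the
scheme of parabolic subgroups of the corresponding type. Then $\lambda$ gives a
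point of $Y$ over $\p$, whose closure has dimension $\dim X-1$.
{\it A cycle of this dimension can be moved off the fibres over $x_1,\dots,x_l$.}
Push the rational equivalence down to $X$. It shows that, up to a unit, $\pi$ is a
product of norms from finite extensions of $K$ over which $Y$ has a point. Over
these fields $G$ has a cocharacter in the class of $\lambda$, and the norm
principle produces $g$. The norm principle for arbitrary elements of $\mu(G)$ is
recorded in \cite{Pa2} as an open problem. We need it only for values of
cocharacters, where it is due to Gille \cite{Gi} and Merkurjev \cite{Me}.

Besides standard facts on reductive group schemes, patching and algebraic cycles,
we quote two classical results. These are the classification of principal bundles
on the projective line {\it over a field} (Theorem \ref{thm:GH}) and, in the last
section only, the injectivity of the Brauer group of a regular domain into that of
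its fraction field. No result of \cite{Pa2} or \cite{CF} is used.

Sections \ref{sec:line} and \ref{sec:norms} derive the local statement at $\p$ and
the norm principle from Theorem \ref{thm:GH}. Section \ref{sec:moving} contains the
moving lemma, and Section \ref{sec:par} introduces the scheme $Y$.
Theorems \ref{thm:D} and \ref{thm:A} are proved in Section \ref{sec:first},
Theorem \ref{thm:B} in Section \ref{sec:second}, and Theorem \ref{thm:C} in
Section \ref{sec:last}.

\section{Principal bundles on the projective line}\label{sec:line}

A cocharacter of a group scheme $G$ over a ring $R$ is an $R$-group morphism
$\mathbb G_{m,R}\to G$. Groups act on principal bundles on the right, and $t$ is
the coordinate on $\Pro^1$. The following theorem is due to Grothendieck and Harder
\cite{Ha}. For a proof over an arbitrary field see
\cite[Theorem 3.3, Lemma 3.4 and the remark after it]{An}.

\begin{thm}\label{thm:GH}
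Let $G$ be a reductive group over a field $F$. A principal $G$-bundle on $\Pro^1_F$
which is trivial on a Zariski neighbourhood of $\infty$ is induced from the
tautological $\Gm$-bundle by a cocharacter of $G$. That is, it has sections $s_0$
over $\Pro^1_F-\{\infty\}$ and $s_\infty$ over $\Pro^1_F-\{0\}$ such that
$s_0=s_\infty\cdot\omega(t)$ for a cocharacter $\omega$ of $G$.
\end{thm}

\begin{lem}\label{lem:birkhoff}
Let $G$ be a reductive group over a field $F$. Let $h\in F[t]$ be irreducible,
let $A$ be the $h$-adic completion of $F[t]$, and let $E=A[1/h]$.
\begin{itemize}
\item[\rm(a)] A principal $G$-bundle over $A$ which is trivial over $E$ is trivial.
\item[\rm(b)] For every $\gamma\in G(E)$ there are $g\in G(F[t,1/h])$ and a
cocharacter $\omega$ of $G$ such that $g\in\gamma\cdot G(A)$ and
$g\cdot\omega(t)^{-1}$ is regular at $\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\cE$ be a principal $G$-bundle over $A$ and let $s\in\cE(E)$. Glue $\cE$ to
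the trivial bundle on $\Pro^1_F-\{h=0\}$, identifying $s$ with the unit section
(formal patching, \cite{BL}, \cite[Lemma 2.2.11]{BC}). We get a bundle on
$\Pro^1_F$ with a section $s$ away from $\{h=0\}$. Let $s_0,s_\infty,\omega$ be as
in Theorem \ref{thm:GH}. Then $s_0$ trivializes $\cE$, which proves (a).

For (b) take $\cE=G_A$ and $s=\gamma^{-1}$, and define $g\in G(F[t,1/h])$ by
$s_0=s\cdot g$. Then $\gamma^{-1}g\in G(A)$. Moreover
$s_\infty=s\cdot g\,\omega(t)^{-1}$, and both $s$ and $s_\infty$ are regular at
$\infty$.
\end{proof}

Part (a) of the next corollary is a case of Nisnevich's theorem \cite{Ni}.
Part (b) also follows from the Cartan decomposition; see \cite{AHH}.

\begin{cor}\label{cor:local}
Let $A$ be a complete discrete valuation ring containing a field, with uniformizer
$\pi$ and fraction field $E$. Let $G$ be a reductive $A$-group scheme and let
$\mu\colon G\to C$ be a morphism to an $A$-torus.
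\begin{itemize}
\item[\rm(a)] A principal $G$-bundle over $A$ which is trivial over $E$ is trivial.
\item[\rm(b)] For every $\gamma\in G(E)$ there is a cocharacter $\lambda$ of $G$
such that $\mu(\gamma)\in\mu(\lambda(\pi))\cdot C(A)$.
\end{itemize}
\end{cor}

\begin{proof}
Write $A=F[[t]]$ with $t=\pi$, and let $\mu_0\colon G_0\to C_0$ be the closed fibre
of $\mu$. Schemes of isomorphisms between reductive group schemes are smooth
\cite[XXIV, 1.9]{SGA3}. So Hensel's lemma gives isomorphisms
$G\cong G_0\otimes_FA$ and $C\cong C_0\otimes_FA$ lifting the identity. They
identify $\mu$ with $\mu_0\otimes_FA$, because both morphisms factor through the
torus $G/G^{\rm der}$ and a morphism of $A$-tori is determined by its closed fibre.

Now apply Lemma \ref{lem:birkhoff} with $h=t$. It gives (a). It also gives
$g\in\gamma\cdot G(A)$ and a cocharacter $\lambda$ with
$g\,\lambda(t)^{-1}\in G_0(F[t^{-1}])$. Since $C_0(F[t^{-1}])=C_0(F)\subset C(A)$,
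we get (b).
\end{proof}

\section{Norms}\label{sec:norms}

Let $C$ be a torus over a ring $R$ and let $R'$ be a finite locally free
$R$-algebra. There is a norm homomorphism $N_{R'/R}\colon C(R')\to C(R)$. For a
split torus it is the usual norm in each coordinate, and in general it is defined
by \'etale descent. It is transitive, commutes with base change and with morphisms
of tori, and is multiplicative with respect to decompositions $R'=R_1\times R_2$.

Let $L/F$ be a finite field extension of inseparable degree $e$, and let $\sigma$
run over the $F$-embeddings of $L$ into an algebraic closure $\bar F$. For an
$F$-torus $C$ we have $N_{L/F}(c)=\prod_\sigma\sigma(c)^e$. For a cocharacter $\nu$
of $C_L$ let $\nu^\sigma$ be its base change along $\sigma$, and put
$N_{L/F}\nu=\prod_\sigma(\nu^\sigma)^e$. This is a cocharacter of $C$ over $F$, and
this norm is transitive too.

Let $\mu\colon G\to C$ be a morphism from a reductive $F$-group to an $F$-torus.
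Following \cite{Me}, call a cocharacter of $C_L$ {\it special} if it equals
$\mu\circ\lambda$ for a cocharacter $\lambda$ of $G_L$. The next proposition is a
form of the Gille--Merkurjev norm principle \cite{Gi}, \cite{Me}, and the idea of
deriving it from bundles on the line comes from their work. We give a proof which
includes inseparable extensions.

\begin{prop}\label{prop:norm}
Let $L/F$ be a finite field extension and let $\nu$ be a special cocharacter of
$C_L$. Then
\begin{itemize}
\item[\rm(a)] the cocharacter $N_{L/F}\nu$ of $C$ is special;
\item[\rm(b)] $N_{L/F}(\nu(f))\in\mu(G(F))$ for every $f\in L^\times$.
\end{itemize}
\end{prop}

\begin{proof}
First suppose that $L=F(f)$ with $f\ne0$. We prove (a), and (b) for this $f$.
Let $h=\prod_\sigma(t+\sigma f)^e$ be the minimal polynomial of $-f$, and let $A$ be
the $h$-adic completion of $F[t]$. Its residue field is $L$, via $t\mapsto-f$.
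Write $\nu=\mu\circ\lambda$. The scheme of cocharacters of $G$ is smooth
\cite[XI, 4.2]{SGA3}, so $\lambda$ lifts to a cocharacter $\tilde\lambda$ of $G_A$.
By Lemma \ref{lem:birkhoff}(b) there are $g\in G(F[t,1/h])$ and a cocharacter
$\omega$ of $G$ such that $g\in\tilde\lambda(h)\cdot G(A)$ and
$u=g\,\omega(t)^{-1}$ is regular at $\infty$. Define $c\in C(\bar F[t,1/h])$ by
\begin{equation}\label{eq:c}
\mu(g)=c\cdot\prod_\sigma\nu^\sigma(t+\sigma f)^e .
\end{equation}

Fix $\sigma$ and put $z=t+\sigma f$. Under $A\to\bar F[[z]]$ the cocharacter
$\mu\circ\tilde\lambda$ becomes a cocharacter of a split torus, so it equals its
reduction $\nu^\sigma$. The element $h$ becomes $z^e$ times a unit. Hence
$\mu(g)\in\nu^\sigma(z)^e\cdot C(\bar F[[z]])$, and $c$ is regular at $z=0$.
Therefore $c\in C(\bar F[t])=C(\bar F)$.

Next rewrite \eqref{eq:c} as
\[
\mu(u)=c\cdot\chi(t)\cdot\prod_\sigma\nu^\sigma(1+t^{-1}\sigma f)^e,
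\qquad\chi=(N_{L/F}\nu)\cdot(\mu\circ\omega)^{-1}.
\]
It follows that $\chi(t)$ is regular at $\infty$, so the cocharacter $\chi$ is
trivial. This proves (a), and evaluation at $\infty$ gives $c=\mu(u(\infty))$.
As $h(0)\ne0$, we may put $t=0$ in \eqref{eq:c}. We obtain
\[
N_{L/F}(\nu(f))=\mu\bigl(u(\infty)^{-1}g(0)\bigr)\in\mu(G(F)).
\]

In general $L/F$ is a tower of simple extensions, so (a) follows by transitivity.
Given $f\in L^\times$, the cocharacter $\nu'=N_{L/F(f)}\nu$ is therefore special.
Since $N_{L/F}(\nu(f))=N_{F(f)/F}(\nu'(f))$, part (b) follows from the first case.
\end{proof}

\section{A moving lemma}\label{sec:moving}

We need Chow's moving lemma \cite{Ch}, \cite{Ro} only when the expected
intersection is empty. The classical proof by linear projection is then short, and
we include it. For another use of Chow's lemma in problems of Gersten type see
\cite{Sch}.

\begin{lem}\label{lem:chow}
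Let $V$ be a smooth quasi-projective $k$-scheme of pure dimension $m$, let
$S\subset V$ be closed, and let $r+\dim S<m$. Then every $r$-cycle on $V$ is
rationally equivalent to a cycle whose support is disjoint from $S$.
\end{lem}

\begin{proof}
Call an $r$-cycle {\it movable} if it satisfies the conclusion. Movable cycles form
a group. Suppose first that $k$ is infinite. We show that $[W]$ is movable for
every integral closed $W\subset V$ of dimension $r$, by noetherian induction on the
closed set $W\cap S$. If this set is empty, there is nothing to prove. Otherwise
choose a closed point $y\in W\cap S$ and a $\bar k$-point $\bar y$ over it.

Embed $V$ in a projective space, and denote closures there by bars. Consider the
following three sets over $\bar k$: the set $\bar V$, the embedded tangent space of
$V$ at $\bar y$, and the closure of the union of the lines joining a point of
$\bar W$ to a different point of $\bar S$. The last one has dimension at most
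$r+\dim S+1$, so all three have dimension at most $m$. As $k$ is infinite, there are
$m+1$ linear forms over $k$ with no common zero on these sets. They define a finite
morphism $p\colon\bar V\to\Pro^m_k$ which is \'etale at $y$ and satisfies
\begin{equation}\label{eq:sep}
w\in\bar W(\bar k),\quad s\in\bar S(\bar k),\quad p(w)=p(s)
\quad\Longrightarrow\quad w=s .
\end{equation}
The restriction $q=p|_V$ is flat, being a quasi-finite morphism between smooth
schemes of pure dimension $m$. Let $W_0=p(\bar W)$, with its reduced structure.

By \eqref{eq:sep} the fibre of $\bar W\to W_0$ over $p(\bar y)$ has the single point
$\bar y$. This fibre is reduced, since $p$ is unramified at $y$. By Nakayama's
lemma the finite surjection $\bar W\to W_0$ of integral schemes is an isomorphism
over a neighbourhood of $p(y)$. A section of an \'etale morphism is an open
immersion, so the schemes $W$ and $q^{-1}(W_0)$ coincide near $y$. Hence
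\[
q^*[W_0]=[W]+\beta,
\]
where every component $W'$ of $\beta$ lies in $q^{-1}(W_0)-\{y\}$. By \eqref{eq:sep}
we have $W'\cap S\subset(W\cap S)-\{y\}$. So $\beta$ is movable by induction. On the
other hand, as $r+\dim S<m$, there is an $r$-dimensional linear subspace
$M\subset\Pro^m_k$ disjoint from $p(\bar S)$. The cycle $[W_0]$ is rationally
equivalent to a multiple of $[M]$. Flat pull-back respects rational equivalence
\cite[Theorem 1.7]{Fu}, so $q^*[W_0]$ is movable. Thus $[W]$ is movable.

Now let $k$ be finite, let $\alpha$ be an $r$-cycle and let $\ell$ be a prime. The
union of the extensions of $k$ of $\ell$-power degree is an infinite field. So
$\alpha$ becomes movable over it, and hence over an extension of some degree
$\ell^a$. Pushing forward to $V$ shows that $\ell^a\alpha$ is movable. Taking
$\ell=2$ and $\ell=3$, we conclude that $\alpha$ is movable.
\end{proof}

\begin{cor}\label{cor:generator}
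Let $Y$ be a smooth projective $\cO$-scheme which has a point over the residue
field of $\p$. Then $\p$ is generated by an element of the form
$\prod_iN_{L_i/K}(f_i)$, where the $L_i/K$ are finite field extensions with
$Y(L_i)\ne\emptyset$ and $f_i\in L_i^\times$.
\end{cor}

\begin{proof}
After shrinking $X$ around $x_1,\dots,x_l$, extend $Y$ to a smooth projective
$X$-scheme. Let $\rho\colon V\to X$ be its connected component containing the given
point, and let $W\subset V$ be the closure of that point. Put $d=\dim X$. Then
$\dim W=d-1$ and $\rho_*[W]=[D]$, where $D\subset X$ is the closure of $\p$. The
closed set $S=\rho^{-1}\{x_1,\dots,x_l\}$ has dimension $\dim V-d$. So
Lemma \ref{lem:chow} gives an equality of cycles
\[
[W]=\alpha+\sum_i\dv(f_i),
\]
where the support of $\alpha$ misses $S$, and $f_i$ is a non-zero rational function
on a $d$-dimensional integral closed subscheme $V_i\subset V$.

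Apply $\rho_*$. The image of the support of $\alpha$ is closed and contains no
$x_j$, so it misses $\Spec\cO$. If $V_i$ does not dominate $X$, then
$\rho_*\dv(f_i)=0$. If it does, then $L_i=k(V_i)$ is finite over $K$, the set
$Y(L_i)$ is non-empty, and $\rho_*\dv(f_i)=\dv N_{L_i/K}(f_i)$; see
\cite[Proposition 1.4]{Fu} for both formulas. Thus the product of these norms has
divisor $[\p]$ on the normal scheme $\Spec\cO$, and so it generates $\p$.
\end{proof}

\section{Cocharacters and parabolic subgroups}\label{sec:par}

Let $\mu\colon G\to C$ be as in Theorem \ref{thm:A}. A cocharacter $\lambda$ of $G$
over an $\cO$-algebra defines a parabolic subgroup $P(\lambda)$, whose Lie algebra
is the sum of the non-negative weight spaces of $\lambda$
\cite[Theorem 4.1.7 and \S5.2]{Con}. Parabolic subgroups of a given type are
parametrized by a smooth projective scheme \cite[XXVI, 3.3--3.6]{SGA3}.

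Over a field, the link between special cocharacters and parabolic subgroups is due
to Merkurjev \cite[Theorem 5.6]{Me}; see also \cite{GS}. The scheme $\mathcal C$
used below is studied in detail in \cite{Cor}.

\begin{lem}\label{lem:par}
Let $A$ be a local $\cO$-algebra and let $\lambda$ be a cocharacter of $G_A$. There
are a domain $\cO'$ finite \'etale over $\cO$, an $\cO$-homomorphism
$j\colon\cO'\to A$, a cocharacter $\nu$ of $C_{\cO'}$ and a smooth projective
$\cO'$-scheme $Y$ such that
\begin{itemize}
\item[\rm(a)] $\nu_A=\mu\circ\lambda$ and $Y(A)\ne\emptyset$;
\item[\rm(b)] $\nu_L$ is special for every field $L$ over $\cO'$ with
$Y(L)\ne\emptyset$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathcal C$ be the \'etale sheaf of cocharacters of $G$ modulo conjugation.
Since $\cO$ is semi-local and normal, $G$ has a maximal torus, and this torus splits
over a connected finite Galois cover \cite[XIV, 3.20 and X, 5.16]{SGA3}. Every
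cocharacter of $G$ is \'etale locally conjugate into this torus, uniquely up to the
Weyl group. So over the cover $\mathcal C$ is the constant sheaf of Weyl orbits in
the cocharacter lattice. By Galois descent $\mathcal C$ is a disjoint union of
connected finite \'etale $\cO$-schemes.

Let $\Spec\cO'$ be the component through which the point
$[\lambda]\in\mathcal C(A)$ factors. This defines $j$ and a tautological class
$c\in\mathcal C(\cO')$. The composite of a cocharacter with $\mu$ and the type of
its parabolic subgroup do not change under conjugation. Hence $c$ determines a
cocharacter $\nu$ of $C_{\cO'}$ and a type of parabolic subgroups of $G_{\cO'}$. Let
$Y$ be the scheme of parabolic subgroups of that type. Then
$\nu_A=\mu\circ\lambda$ and $P(\lambda)\in Y(A)$.

To prove (b), take $P\in Y(L)$ and a maximal $L$-torus $T\subset P$. Over a
separable closure $L^s$ choose a cocharacter $\lambda'$ in the class $c$.
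Conjugating by $G(L^s)$ we arrange that $P(\lambda')=P_{L^s}$. Conjugating by
$P(L^s)$ we arrange further that $\lambda'$ factors through $T_{L^s}$. These
conditions determine $\lambda'$. Indeed, they force it to be dominant for any fixed
Borel subgroup between $T_{L^s}$ and $P_{L^s}$, and a Weyl orbit has only one
dominant element. So $\lambda'$ is Galois invariant and descends to $L$. Finally,
$\mu\circ\lambda'=\nu_L$.
\end{proof}

\section{The first purity theorem}\label{sec:first}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Fix $\p$ and put $A=\hO$. The regular semi-local domain $\cO$ is factorial, so
$\p=(\pi)$. It suffices to find $b\in\mu(G(K))$ such that
\begin{equation}\label{eq:b}
b\in C(\cO[1/\pi])\qquad\text{and}\qquad b\in\mu(\gamma_\p)\cdot C(A).
\end{equation}
Indeed, we can then take for $\mu(g)$ the product of these elements over the
finitely many $\p$ with $\gamma_\p\ne1$.

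By Corollary \ref{cor:local}(b) there is a cocharacter $\lambda$ of $G_A$ with
$\mu(\gamma_\p)\in\mu(\lambda(\pi))\cdot C(A)$. Let $\cO',j,\nu,Y$ be given by
Lemma \ref{lem:par}, and let $K'$ be the fraction field of $\cO'$. The prime
$\p'=j^{-1}(\pi A)$ lies over $\p$, has height one and has the same residue field as
$A$. By Lemma \ref{lem:par}(a) the scheme $Y$ has a point over this field.

The ring $\cO'$ is again the semi-local ring of finitely many closed points on a
$k$-smooth irreducible affine variety, namely on a finite \'etale cover of an open
subset of $X$. So Corollary \ref{cor:generator} applies to it and gives a generator
\[
\pi'=\prod_iN_{L_i/K'}(f_i)
\]
of $\p'$, with $Y(L_i)\neq\emptyset$. Put
\[
b=N_{K'/K}(\nu(\pi'))=\prod_iN_{L_i/K}(\nu(f_i)).
\]
Each $\nu_{L_i}$ is special by Lemma \ref{lem:par}(b). Hence $b\in\mu(G(K))$ by
Proposition \ref{prop:norm}(b).

It remains to check \eqref{eq:b}. Since $\pi'$ divides $\pi$, it is a unit of
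$\cO'[1/\pi]$. Therefore $b\in C(\cO[1/\pi])$. Since $\cO'$ is finite \'etale over
$\cO$, we have $\cO'\otimes_\cO A=A\times B$. Here the first factor is given by $j$
and is the completion of $\cO'_{\p'}$, while $B$ is the product of the completed
local rings at the other primes over $\p$. The element $\pi'$ is a uniformizer in
$A$ and a unit in $B$. Thus in $C(\hK)$ we have
\[
b=\nu_A(j(\pi'))\cdot N_{B/A}(\nu_B(\pi'))\in\mu(\lambda(\pi))\cdot C(A)
=\mu(\gamma_\p)\cdot C(A).\qedhere
\]
\end{proof}

\begin{rem}\label{rem:hartogs}
We have $K\cap\hO=\cO_\p$ and $\bigcap_\p\cO_\p=\cO$. So a $K$-point of an affine
$\cO$-scheme which is defined over $\hO$ for every $\p$ is defined over $\cO$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The sequence is clearly a complex. Let $a\in C(K)$ lie in
$C(\cO_\p)\cdot\mu(G(K))$ for every $\p$. Choose $\gamma_\p\in G(K)$ with
$a\in\mu(\gamma_\p)\cdot C(\cO_\p)$. For all but finitely many $\p$ we have
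$a\in C(\cO_\p)$, and there we take $\gamma_\p=1$. Let $g$ be given by
Theorem \ref{thm:D}. Then $a\,\mu(g)^{-1}\in C(\hO)$ for every $\p$. By
Remark \ref{rem:hartogs}, $a\,\mu(g)^{-1}\in C(\cO)$.
\end{proof}

\section{The second purity theorem}\label{sec:second}

The passage from Theorem \ref{thm:A} to Theorem \ref{thm:B} is Panin's
\cite[\S9]{Pa2}. We give the argument, whose construction is used again in the next
section.

\begin{constr}\label{constr}
Let $G$ be a reductive $\cO$-group scheme and let $Z\subset G$ be a finite central
subgroup scheme of multiplicative type. Then $Z$ splits over a finite Galois cover,
with group $\Gamma$ say, and its character group is a quotient of a free
$\mathbb Z[\Gamma]$-module of finite rank. So $Z$ embeds into a torus
$Q=R_{B/\cO}(\Gm)$ with $B$ finite \'etale over $\cO$. Put $G^+=(G\times Q)/Z$, where
$Z$ is embedded diagonally. This group scheme is reductive, and it is a central
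extension
\[
1\to Q\to G^+\to G/Z\to1 .
\]
For a semi-local $\cO$-algebra $R$ we have
$H^1_{\fppf}(R,Q)=\operatorname{Pic}(B\otimes_\cO R)=0$.
\end{constr}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $C=Q/Z$ and let $\mu\colon G^+\to C$ be the projection. Let $R$ be one of the
rings $\cO$, $\cO_\p$, $K$. Since $H^1_{\fppf}(R,Q)=0$, both the map
$G^+(R)\to(G/Z)(R)$ and the boundary map
$\partial\colon C(R)\to H^1_{\fppf}(R,Z)$ are surjective. The kernel of $\partial$
is the image of $Q(R)$, so it lies in $\mu(G^+(R))$.

Let $g\in G^+(R)$ have image $g'\in(G/Z)(R)$. The fibre of $G\times Q\to G^+$ over
$g$ is a principal $Z$-bundle. It projects isomorphically onto the fibre of
$G\to G/Z$ over $g'$ and onto the fibre of $Q\to C$ over $\mu(g)$. Hence
$\partial(\mu(g))=\delta_R(g')$. It follows that $\partial$ induces an isomorphism
\[
C(R)/\mu(G^+(R))\cong\cF(R),
\]
functorial in $R$. Now apply Theorem \ref{thm:A} to $\mu$.
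\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:last}

Let $Z$ be the kernel of the central isogeny $H\times\rad(G)\to G$. Apply
Construction \ref{constr} to $Z\subset H\times\rad(G)$. We get a reductive group
scheme $\tilde G=(H\times\rad(G)\times Q)/Z$ and exact sequences
\[
1\to Q\to\tilde G\to G\to1,\qquad
1\to H\to\tilde G\xrightarrow{\ \mu\ }C\to1,
\]
where $C$ is the torus $(\rad(G)\times Q)/Z$. The map $H\to\tilde G$ is injective
because $Z\to Q$ is.

Let $\cE$ be a principal $G$-bundle over $\cO$ which is trivial over $K$. The
obstruction to lifting it to $\tilde G$ lies in
$H^2_{\et}(\cO,Q)=H^2_{\et}(B,\Gm)$ and vanishes over $K$. Since $B$ is regular, the
map $H^2_{\et}(B,\Gm)\to H^2_{\et}(B\otimes_\cO K,\Gm)$ is injective
\cite[Corollaire 1.8]{Gr}. So $\cE$ lifts to a principal $\tilde G$-bundle
$\tilde\cE$. As $\cE_K$ is trivial and $H^1_{\et}(K,Q)=0$, there is a point
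$s\in\tilde\cE(K)$.

By Corollary \ref{cor:local}(a) the bundle $\tilde\cE$ is trivial over each $\hO$.
So there are $\gamma_\p\in\tilde G(\hK)$ with $s\gamma_\p\in\tilde\cE(\hO)$. For all
but finitely many $\p$ the point $s$ is defined over $\cO_\p$, and there we take
$\gamma_\p=1$. Let $g\in\tilde G(K)$ be given by Theorem \ref{thm:D}. In the
principal $C$-bundle $\tilde\cE/H$ the images of $sg$ and $s\gamma_\p$ differ by an
element of $C(\hO)$. Hence the image of $sg$ is defined over every $\hO$. By
Remark \ref{rem:hartogs} it extends to a section of $\tilde\cE/H$ over $\cO$.

The preimage of this section in $\tilde\cE$ is a principal $H$-bundle over $\cO$
with the $K$-point $sg$. It induces $\tilde\cE$, and therefore it induces $\cE$.
This proves the first assertion of the theorem, and the second follows from it.
\qed

\end{document}
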